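# Rigidity of isospectrality in effective nonrotating black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the axial and polar perturbations of an effective nonrotating black hole are isospectral. We consider the master equations obtained by evaluating the Regge-Wheeler and Zerilli potentials on a modified background, without assuming that the modification is small. We prove that the two sectors have the same greybody factors for infinitely many multipoles if and only if both potentials are those of Schwarzschild. For analytic backgrounds with a single barrier, the same holds for the quasinormal frequencies. This follows from a general equivalence between equality of the large-multipole expansions of the frequencies and equality of the Korteweg-de Vries integrals. On such backgrounds, with the classical horizon condition, a Darboux relation for two multipoles already forces the Schwarzschild potentials, whereas one multipole does not. As an application, we prove that the hybrid Ashtekar-Olmedo-Singh model breaks isospectrality in every multipole, and we compute its leading frequency splitting.

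## I. Introduction

Two wave equations are called isospectral when their potentials produce the same quasinormal frequencies and transmission probabilities. The axial and polar perturbations of the Schwarzschild black hole (BH), governed by the Regge-Wheeler and Zerilli equations [1,2], are the best-known gravitational example [3]. Their equivalence is explained by a Darboux transformation, generated by a superpotential [4,5].

The fate of this property beyond general relativity has received much attention. Conditions that preserve it have been found for classes of covariant theories, either in the eikonal limit [6,7] or for all multipoles [8]. In effective loop quantum gravity, the usual procedure keeps the form of the classical potentials and evaluates them on a corrected background. Numerical calculations of the lowest modes show a splitting for the Ashtekar-Olmedo-Singh (AOS) geometry [9], both in the dressed metric approach [10] and in the hybrid approach [11]. It has been asked whether this splitting is an artifact of the procedure [12].

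The closest work to ours is that of Mena Marugán, Mínguez-Sánchez, and Sopuerta [13]. They constructed the superpotential in phase space, wrote the conditions for the effective potentials to be Darboux related, and measured their failure with a formal series in a deformation parameter. They concluded that isospectrality should generically be lost. Two questions remained open: which backgrounds satisfy those conditions, and whether their failure actually separates the spectra. The second question is not a formality, because two potentials can have the same spectrum without being related by a first-order Darboux transformation.

Here we answer both questions nonperturbatively. Within this procedure, isospectrality holds only when the potentials are exactly those of Schwarzschild. Our main tool is the sequence of Korteweg-de Vries (KdV) integrals [14,15]. Chandrasekhar showed that Darboux partners have equal KdV integrals [4]. These integrals have since been used to recover greybody factors [16] and to diagnose spectral changes in modified potentials [17]. We use them in the opposite direction, to reconstruct the background from their equality, and we prove that this equality is forced by the quasinormal frequencies alone.

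The paper is organized as follows. Section II introduces the master equations and states the main result. Section III proves it for greybody factors and Darboux relations, and Sec. IV for quasinormal modes. Section V applies it to effective theories, and Sec. VI contains the conclusions. We use geometrized units.

## II. Master equations for effective backgrounds

### A. Effective potentials

For each multipole $\ell\ge2$, the two master equations have the form

$$\psi''+(\omega^2-V)\psi=0, \tag{1}$$

where the prime is the derivative with respect to a generalized tortoise coordinate $\eta\in\mathbb R$. With $\mu=(\ell+2)(\ell-1)$ and $\Lambda=\mu+y$, the potentials are

$$V_{\rm ax}=A(\mu+2-y),\qquad V_{\rm po}=\frac{A}{\Lambda^2}\Big[\mu^2(\mu+2+y)+y^2\Big(\mu+\frac y3\Big)\Big]. \tag{2}$$

The background enters only through two functions $A(\eta)$ and $y(\eta)$, independent of $\ell$. In the Hamiltonian prescription of Ref. [13], and in the hybrid approach [11], they are

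$$A=\frac{p_b^2}{L_0^2p_c^2},\qquad y=\frac{6L_0^2\,\Omega_b\Omega_c}{p_b^2}. \tag{3}$$

Here $p_b,p_c$ are the triad variables and $\Omega_b,\Omega_c$ the dilation functions, all evaluated on an effective trajectory, and $L_0$ is a fiducial length. The dressed metric potentials of Ref. [10] also take the form (2). Rewriting their definition in terms of $\eta$ and the areal radius $\varrho$ gives

$$ds^2=\varrho^2\big[A(-dt^2+d\eta^2)+d\Omega^2\big],\qquad A(2-y)=\varrho\,(1/\varrho)''. \tag{4}$$

Until Sec. V, we treat $A$ and $y$ as arbitrary functions.

It is convenient to define

$$k=\mu(\mu+2),\qquad P=y^2\Big(1-\frac y3\Big),\qquad h=\frac P\Lambda,\qquad s=\frac{k\Lambda+P}{\Lambda^2}. \tag{5}$$

A subscript $y$ denotes $\partial_y$ at fixed $\mu$. Using $(\mu+2-y)\Lambda=k+P_y$, one finds

$$V_{\rm ax}=A(s+h_y),\qquad V_{\rm po}=A(s-h_y),\qquad Ps=kh+h^2. \tag{6}$$

The Schwarzschild potentials of mass $M=m/6$ correspond to

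$$A=\frac{P(y)}{m^2},\qquad y'=-\frac{P(y)}m,\qquad 0<y<3. \tag{7}$$

Indeed, with $r=m/y$, these equations read $r'=1-2M/r$ and $A=(1-2M/r)/r^2$.

We call the potentials Darboux related if $V_{\rm ax/po}=W^2\pm W'+\beta$ for some real function $W$ and constant $\beta$. For any background and any constant $m$, the choice $W=-(k/2+h)/m$, $\beta=-k^2/(4m^2)$ gives the exact identity

$$V_{\rm ax/po}-(W^2\pm W'+\beta)=\Big(A-\frac P{m^2}\Big)s\pm\Big(A+\frac{y'}m\Big)h_y . \tag{8}$$

Under Eq. (7) the right-hand side vanishes, which is Chandrasekhar's relation.

### B. Notions of isospectrality

We call a background *admissible* if:

- $A>0$, and $A$ and all its derivatives are bounded and integrable;
- $y$ and all its derivatives are bounded, and $y\not\equiv0$.

The case $y\equiv0$ is the trivial one in which the two potentials coincide. We assume neither monotonicity nor closeness to Schwarzschild. Both potentials are positive for large $\ell$, and for all $\ell\ge2$ if $0\le y\le3$.

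Quasinormal modes require analytic continuation. We call an admissible background an *analytic barrier* if, in addition:

- $A$ and $y$ are holomorphic in a region $|{\rm Im}\,\eta|<\delta(1+|{\rm Re}\,\eta|)$, where $y$ is bounded and $A\to0$ at infinity;
- near the horizon, $\eta\to-\infty$, they are holomorphic functions of $z=e^{2\kappa\eta}$ at $z=0$ for some $\kappa>0$, with $dA/dz>0$ there;
- $A$ has a single critical point $\eta_0$, a nondegenerate maximum with value $A_0$.

Consider the solution of Eq. (1) with

$$\psi\sim e^{-i\omega\eta}\quad(\eta\to-\infty),\qquad \psi\sim a(\omega)e^{-i\omega\eta}+\tilde a(\omega)e^{i\omega\eta}\quad(\eta\to+\infty). \tag{9}$$

The greybody factor is $\Gamma(\omega)=|a(\omega)|^{-2}$. By quasinormal frequencies we mean the resonances, defined by complex scaling, in a small fixed sector $-\theta<\arg\omega\le0$. The first three KdV integrals are

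$$I_1=\int V\,d\eta,\qquad I_2=\int V^2d\eta,\qquad I_3=\int(2V^3+V'^2)\,d\eta. \tag{10}$$

Our main result is the following. *For an admissible background, these statements are equivalent:*

- *(a) Equation (7) holds for some $m>0$, after reversing $\eta$ if necessary.*
- *(b) The potentials are Darboux related for infinitely many $\ell$.*
- *(c) The axial and polar greybody factors coincide for infinitely many $\ell$.*
- *(d) The axial and polar values of $I_1$, $I_2$, and $I_3$ coincide for infinitely many $\ell$.*

*For an analytic barrier, they are also equivalent to:*

- *(e) The axial and polar quasinormal frequencies coincide for infinitely many $\ell$.*

Some of the implications are classical [3,4]. Equation (8) shows that (a) implies (b). If (b) holds and $\ell$ is large, then $W^2=As-\beta$ with $As>0$ tending to zero at both ends. Hence $\beta\le0$, $W$ never vanishes, and it has the same limit $w$ at both ends. The map $\psi\mapsto\psi'-W\psi$ takes axial solutions to polar ones and multiplies $e^{-i\omega\eta}$ by $-i\omega-w$ at both ends. It therefore preserves $a(\omega)$, which gives (c). For Schwarzschild, this map also preserves the quasinormal boundary conditions and is invertible in our sector, so (a) implies (e).

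It remains to show that each of (c) and (e) implies (d), and that (d) implies (a).

## III. Greybody factors and KdV integrals

### A. Sum rules

The trace identities of Zakharov and Faddeev [14] are usually stated for rapidly decaying potentials. Since ours may have long-range tails, we recall why they hold for $V>0$ with bounded integrable derivatives.

For $\omega=iq$ with $q>0$, write $\psi'/\psi=q+v$. Then $v'=V-2qv-v^2$, with $v>0$ and $v(\pm\infty)=0$, so that

$$\ln a(iq)=\int v\,d\eta=\int\frac{V}{2q+v}\,d\eta . \tag{11}$$

Iterating the equation for $v$ gives the large-$q$ expansion that defines the KdV integrals,

$$\ln a(iq)\sim\frac{I_1}{2q}-\frac{I_2}{(2q)^3}+\frac{I_3}{(2q)^5}-\cdots . \tag{12}$$

For a compactly supported truncation of $V$ there are no bound states, and the maximum principle applied to $1/a$ gives $|a|\ge1$ in the upper half-plane. This inequality survives the removal of the truncation. Thus $\ln|a|$ is a nonnegative harmonic function, continuous up to the real axis except at $\omega=0$, and vanishing at infinity.

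Such a function is the Poisson integral of its boundary values, plus a possible point mass at the origin proportional to $\lim_{q\to0}q\ln a(iq)$. By comparison in its differential equation, $v$ increases as $q$ decreases. Dominated convergence in Eq. (11) then shows that this limit is zero. Therefore

$$\ln a(iq)=-\frac q\pi\int_0^\infty\frac{\ln\Gamma(\omega)}{\omega^2+q^2}\,d\omega . \tag{13}$$

By Eqs. (12) and (13), the greybody factor determines every $I_n$, so (c) implies (d). The leading order gives the sum rule

$$\int_0^\infty\ln\frac{\Gamma_{\rm po}}{\Gamma_{\rm ax}}\,d\omega=\pi\int A\,h_y\,d\eta . \tag{14}$$

### B. Reconstruction of the background

We now prove that (d) implies (a). Let $\Delta_n(\mu)=I_n[V_{\rm po}]-I_n[V_{\rm ax}]$. For $j=1,2$, let $\nu_j$ be the image of the measure $A^jd\eta$ under the map $y(\eta)$. These are finite positive measures with compact support, and Eq. (6) gives

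$$\Delta_1=-2\int h_y\,d\nu_1(y),\qquad \Delta_2=-4\int s\,h_y\,d\nu_2(y). \tag{15}$$

Both functions are holomorphic at $\mu=\infty$. By (d), their zeros accumulate there, so every coefficient of their expansions in $1/\mu$ vanishes.

**The two measures.** The coefficient of $\mu^{-j-1}$ in $h_y$ is $(-1)^j(y^jP)_y$, a polynomial of degree exactly $j+2$.

The coefficient of $\mu^{-j}$ in $sh_y=(k\Lambda+P)(P_y\Lambda-P)/\Lambda^4$ is a polynomial of degree at most $j+2$. Its top term comes from the part of $sh_y$ that is homogeneous of degree two in $(\mu,y)$. With $t=y/\mu$ and $u=1+t$, that part is

$$-y^2\,\frac{(1+t-t^3/3)(1+2t/3)}{(1+t)^4}=-\frac{y^2}9\Big(\frac1{u^4}+\frac2{u^3}+\frac3{u^2}+\frac5u-2\Big). \tag{16}$$

The last parenthesis equals $9$ at $t=0$. For $j\ge1$, its coefficient of $t^j$ is $(-1)^j$ times a positive number. Hence the degree is again exactly $j+2$ for every $j\ge0$.

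Consequently, each condition $\Delta_j\equiv0$ determines all moments of $\nu_j$ from the zeroth and first. A compactly supported signed measure is determined by its moments, so each condition has at most two linearly independent solutions.

We can exhibit both. The Dirac measure $\delta_0$ solves each condition, because $h_y=0$ at $y=0$. The measures $dy$ and $P\,dy$ on $[0,3]$ solve the first and second condition, respectively. This is because $h_y$ and $Psh_y=(kh^2/2+h^3/3)_y$ are derivatives of functions that vanish at $y=0$ and $y=3$. Thus

$$d\nu_1=c_1\mathbf 1_{[0,3]}\,dy+d_1\delta_0,\qquad d\nu_2=c_2P\,\mathbf 1_{[0,3]}\,dy+d_2\delta_0, \tag{17}$$

where $c_1,c_2>0$ because $y\not\equiv0$. Since $A>0$, the closure of the range of $y$ is $[0,3]$.

**Monotonicity.** Suppose that $y'$ vanishes at a point where $y>0$. An interval of small length $l$ around that point has $A\,d\eta$-measure bounded below by a multiple of $l$. It is mapped into an interval of length $O(l^2)$ that excludes zero. This contradicts the bounded density in Eq. (17).

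Suppose next that a connected component of $\{y>0\}$ has a finite endpoint. There $y$ attains its minimum value zero, so $y'=0$. A one-sided interval of length $l$ inside the component is mapped into $(0,O(l^2))$, which gives the same contradiction.

Therefore $y>0$ and $y'\ne0$ everywhere, and $y$ maps $\mathbb R$ bijectively onto $(0,3)$. We orient $\eta$ so that $y'<0$. Equation (17) now says that $A/|y'|=c_1$ and $A^2/|y'|=c_2P$. Equivalently, for some constants $m,\lambda>0$,

$$y'=-\frac Pm,\qquad A=\lambda\,\frac P{m^2}. \tag{18}$$

The potentials are thus $\lambda$ times the Schwarzschild potentials $V^{\rm S}_{\rm ax/po}$.

**The remaining constant.** Every value of $\lambda$ is compatible with $\Delta_1=\Delta_2=0$, so the third integral is needed. We have

$$I_3[\lambda V]=\lambda^2I_3[V]+2\lambda^2(\lambda-1)\int V^3d\eta,$$

and the two Schwarzschild potentials have equal $I_3$. Moreover,

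$$\int\big[(V^{\rm S}_{\rm po})^3-(V^{\rm S}_{\rm ax})^3\big]d\eta=-\frac1{m^5}\int_0^3\big[6(Ps)^2h_y+2P^2h_y^3\big]dy .$$

The first term integrates to zero because $Ps$ is a polynomial in $h$. It follows that

$$\Delta_3=-\frac{4\lambda^2(\lambda-1)}{m^5\mu^3}\left[\int_0^3P^2P_y^3\,dy+O(\mu^{-1})\right]. \tag{19}$$

Integrating by parts twice and using $P_{yyy}=-2$,

$$\int_0^3P^2P_y^3\,dy=-\frac23\int_0^3P^3P_yP_{yy}\,dy=-\frac13\int_0^3P^4dy\neq0 . \tag{20}$$

Hence $\Delta_3$ can vanish for infinitely many $\ell$ only if $\lambda=1$. This proves (a), and with it the equivalence of (a)–(d).

### C. Darboux relations for finitely many multipoles

The Darboux conditions of Ref. [13] can be solved with much less information. For one multipole with positive potentials, they read

$$W'=Ah_y,\qquad W^2-w^2=As, \tag{21}$$

where $w=W(\pm\infty)$ and $\beta=-w^2$. For $w<0$, the variable $\Xi=(W-w)/(W+w)$ integrates them:

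$$\Xi=\Xi_0\exp\Big(2w\int^\eta\frac{h_y}s\,d\eta\Big),\qquad A=\frac{4w^2\,\Xi}{s\,(1-\Xi)^2}. \tag{22}$$

Schwarzschild corresponds to $w=-k/(2m)$ and $\Xi=h/(k+h)$. Any small compactly supported change of $y$ keeps $0<\Xi<1$ and gives another admissible solution. Thus *a single multipole is isospectral on an infinite-dimensional family of backgrounds*. Keeping the Schwarzschild $y$ and slightly changing $\Xi_0$ even gives an analytic barrier that violates Eq. (7).

In contrast, *an analytic barrier with $y\to3$ at the horizon satisfies Eq. (7) if it is Darboux related for two different multipoles*. This horizon value holds for Eq. (3) whenever the constraint keeps its classical form (see Sec. V A).

To prove the claim, we differentiate the second relation in Eq. (21) near the horizon:

$$\frac{A'}A+\frac{s_y}s\,y'=\frac{2Wh_y}s . \tag{23}$$

At the horizon this gives $2\kappa=-6w/k$. Hence $w=-k/(2m)$ for both multipoles, with the same $m=3/(2\kappa)$. We rescale $\eta$ so that $m=1$, and substitute $W=-(k^2/4+As)^{1/2}$. To first order in $A$, $3-y$, and $y'$, Eq. (23) becomes

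$$\frac{A'}A+P_y=\xi\,(y'+P)+6\alpha\,(A-P),\qquad \alpha=\frac1{k(\mu+3)},\quad \xi=\frac1{\mu+3}+3\alpha . \tag{24}$$

Both $\alpha$ and $\xi$ decrease strictly with $\mu$. The two copies of Eq. (23) can therefore be solved for $A'/A$ and $y'$, as analytic functions of $(A,y)$ near $(0,3)$. At that point $A'/A=3$. Subtracting the two copies of Eq. (24) gives, to first order,

$$y'=-P-c_*(A-P),\qquad c_*=6\,\frac{\alpha_1-\alpha_2}{\xi_1-\xi_2}>0 .$$

Schwarzschild solves the same system. Use $A$ as the independent variable, and let $Y(A)$ be the difference between $y(A)$ and its Schwarzschild value. Then $Y$ is analytic, $Y(0)=0$, and

$$A\,\frac{dY}{dA}=[1-c_*+O(A)]\,Y .$$

A zero of finite order $N\ge1$ would require $N=1-c_*<1$. Thus $Y\equiv0$. Equation (7) holds near the horizon, and everywhere by analyticity.

## IV. Quasinormal modes

In this section the background is an analytic barrier. We set $\varepsilon=\mu^{-1/2}$, $E=\omega^2/\mu$, and

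$$U=\frac V\mu=A+\sum_{j\ge1}\mu^{-j}U_j .$$

The series converges for large $\mu$. Its coefficients belong to the algebra $\mathcal X$ of smooth functions that are bounded and integrable together with all their derivatives, and that are smooth in $z$ up to the horizon.

We will use no other information about the $\ell$ dependence in Eq. (2). We prove that *two such families of potentials with the same $A$ have the same large-$\ell$ quasinormal expansions, for all overtones, if and only if all their KdV integrals coincide for large $\ell$*.

### A. Large-multipole expansion

We use the theorem on barrier-top resonances [18–21], in the following form. For a potential with the above analyticity and a single nondegenerate barrier, and for small $\varepsilon$, the resonances at distance $O(\varepsilon)$ from $A_0$ are simple. They are labeled by $n=0,1,\dots$ and have complete asymptotic expansions

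$$E_n\sim A_0-i(2n+1)\,\varepsilon\,\big|A''(\eta_0)/2\big|^{1/2}+\sum_{p\ge2}e_p(n)\,\varepsilon^p . \tag{25}$$

The coefficients are those of the formal eigenvalue problem at the top of the barrier. That is, they are fixed by the existence of a formal solution

$$\psi=e^{i\phi/\varepsilon}\sum_{j\ge0}\varepsilon^ja_j,\qquad \phi'^2=A_0-A,\qquad\phi''(\eta_0)>0, \tag{26}$$

with $\phi$ and all $a_j$ holomorphic near $\eta_0$, and with $a_0$ vanishing there to order $n$.

If (e) holds, the leading terms of Eq. (25) force equal frequencies to have equal labels $n$. The axial and polar series then agree for every $n$.

We now recast these series as the all-order WKB condition [22,23]. The formal WKB solutions have $\psi'/\psi=\pm Q-Q'/(2Q)$, where

$$Q^2+Q^{1/2}(Q^{-1/2})''=\mu(U-E).$$

Iteration gives

$$Q=\sqrt\mu\,\sum_{j,i}\mu^{-j}\,r_{ji}[U]\;\partial_U^{\,i}(U-E)^{1/2}. \tag{27}$$

The $r_{ji}$ are universal polynomials in $U',U'',\dots$, finitely many for each $j$. The only term with $j=0$ is $r_{00}=1$, and the others have no constant term.

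On a small circle around $\eta_0$, Eq. (26) gives $\oint\psi'/\psi\,d\eta=2\pi in$. The leading term of $Q$ has a simple zero at $\eta_0$, so $\oint Q'/(2Q)\,d\eta=\pi i$. As a formal series,

$$\mathcal S(E_n)=2\pi i\,\varepsilon\,\big(n+\tfrac12\big),\qquad \mathcal S(E)=\varepsilon\oint Q\,d\eta=\sum_{j\ge0}\mu^{-j}\mathcal S_j(E). \tag{28}$$

Each $\mathcal S_j$ is analytic at $A_0$. It continues analytically along $0<E<A_0$, with the contour surrounding the two real turning points. In particular,

$$\mathcal S_0=2\int(A-E)_+^{1/2}d\eta$$

has a simple zero at $A_0$, where $(x)_+^{\alpha}$ denotes $x^\alpha$ for $x>0$ and zero otherwise.

Inverting Eq. (28) expresses $E_n$ as a double power series in $\varepsilon(n+\frac12)$ and $\varepsilon^2$. Thus each $e_p(n)$ is a polynomial in $n$, and these polynomials determine the Taylor series of all $\mathcal S_j$ at $A_0$. By analyticity, the axial and polar expansions (25) agree for all $n$ if and only if their functions $\mathcal S_j$ agree on $(0,A_0)$.

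### B. From quasinormal frequencies to KdV integrals

The functions $\mathcal S_j$ involve energies below the barrier, whereas the KdV integrals arise at infinite energy. To connect them, we combine Abel inversion, familiar from semiclassical inverse problems [24], with a normal-form argument based on the KdV flows.

For $F\in C^\infty([0,A_0])$ with $F(0)=0$, define the formal series

$$J_F[U]=\sum_{j,i}\mu^{-j}\int r_{ji}[U]\,F^{(i)}(U)\,d\eta, \tag{29}$$

where each term is Taylor expanded around $U=A$. These functionals have three properties.

First, consider $F(u)=u^n$. For $E=-q^2/\mu$, the integral $\int(Q-q)\,d\eta$ reproduces the expansion (12). Comparing powers of $q$ shows that $\mu^nJ_{u^n}[U]$ is a nonzero numerical multiple of $I_n[\mu U]$.

Second, for $\chi\in C_c^\infty(0,A_0)$, let $F_\chi(u)=\int\chi(E)(u-E)_+^{1/2}dE$. In Eq. (27) we may replace $\partial_U$ by $-\partial_E$, take these derivatives outside the contour integral, and collapse the contour. Integration by parts in $E$ then gives

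$$\int\chi(E)\,\mathcal S(E)\,dE=2J_{F_\chi}[U]. \tag{30}$$

Third, for all such $F$ and $\Phi$,

$$\int\frac{\delta J_F}{\delta U}\;\partial_\eta\frac{\delta J_\Phi}{\delta U}\,d\eta=0 . \tag{31}$$

For polynomials, this is the involution of the KdV integrals [14,15], according to which the integrand is the derivative of a differential polynomial. In general, each order of Eq. (31) is a finite sum of integrals of $F^{(i)}(A)\Phi^{(i')}(A)$ against elements of $\mathcal X$. It is therefore continuous in some $C^N([0,A_0])$ norm of $F$ and $\Phi$, and polynomial approximation proves the identity.

Assume now that the axial and polar $\mathcal S_j$ agree. We construct series $U^{(j)}=A+O(\mu^{-1})$, with the coefficients in $\mathcal X$, such that

$$J_F[U^{(j)}]=J_F[U_{\rm ax}]\ \text{ for all }F,\qquad U_{\rm po}-U^{(j)}=\mu^{-j}R+O(\mu^{-j-1}),$$

for some $R\in\mathcal X$ depending on $j$. We start from $U^{(1)}=U_{\rm ax}$ and proceed by induction.

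By Eq. (30), $J_{F_\chi}$ takes the same value on $U_{\rm po}$ and $U^{(j)}$. At order $\mu^{-j}$, this says that $\int F_\chi'(A)R\,d\eta=0$ for all $\chi$, where $F'_\chi=dF_\chi/du$. Hence

$$\int R\,(A-E)_+^{-1/2}d\eta=0,\qquad 0<E<A_0 .$$

Multiplying by $(E-u)^{-1/2}$ and integrating over $u<E<A_0$, we obtain $\int_{A>u}R\,d\eta=0$ for $0<u<A_0$.

The primitive of $R$ therefore takes equal values at the two points where $A=u$. We can write

$$\int_{-\infty}^\eta R\,d\tilde\eta=\varphi(A(\eta)).$$

The function $\varphi$ is smooth on the closed interval $[0,A_0]$:

- In the interior, this holds because $A'\neq0$.
- At $A_0$, the primitive is a smooth even function of the Morse coordinate $\pm(A_0-A)^{1/2}$, and hence a smooth function of its square [25].
- At $0$, we evaluate $\varphi$ on the horizon side. There the primitive is smooth in $z$, because $R$ is smooth in $z$ and vanishes at $z=0$, and $z$ is smooth in $A$.

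Let $\Phi(u)=\int_0^u\varphi$, and consider the flow starting at $U^{(j)}$,

$$\partial_tU=\mu^{-j}\,\partial_\eta\frac{\delta J_\Phi}{\delta U}=\mu^{-j}R+O(\mu^{-j-1}). \tag{32}$$

Since $j\ge1$, it can be integrated order by order in $1/\mu$. It leaves $A$ unchanged and keeps all coefficients in $\mathcal X$. By Eq. (31), it conserves every $J_F$. Its value at $t=1$ is the required $U^{(j+1)}$.

It follows that $J_F[U_{\rm po}]-J_F[U_{\rm ax}]=O(\mu^{-j})$ for every $j$. Taking $F=u^n$, the Laurent series of $\Delta_n(\mu)$ at infinity vanishes. That series converges, so $\Delta_n=0$ for all large $\mu$.

Conversely, equality of all KdV integrals gives equality of $J_F$ for polynomial $F$, and then for every $F$ by approximation. Equation (30) gives equality of the $\mathcal S_j$. This proves the equivalence stated at the beginning of the section. In particular, (e) implies (d), which completes the proof of the main result.

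The argument also shows that the splitting cannot be exponentially small. If Eq. (7) fails, the two series (25) differ, and their first differing coefficient is a nonzero polynomial in $n$. Thus there are an integer $p$ and a nonzero polynomial $\mathcal C$ such that

$$\omega^{\rm po}_{\ell n}-\omega^{\rm ax}_{\ell n}=\mathcal C(n)\,\ell^{-p}+O(\ell^{-p-1}).$$

Every overtone, with finitely many possible exceptions, is split for all sufficiently large $\ell$.

The first possible term is explicit. By Eq. (6), $U_{\rm po}-U_{\rm ax}=-2AP_y\,\varepsilon^4+O(\varepsilon^6)$. In the formal problem (26), this changes $e_4(n)$ by the value of $-2AP_y$ at $\eta_0$. With $y_0=y(\eta_0)$,

$$\omega^{\rm po}_{\ell n}-\omega^{\rm ax}_{\ell n}=-\frac{\sqrt{A_0}\;y_0(2-y_0)}{\ell^3}+O(\ell^{-4}). \tag{33}$$

## V. Isospectrality in effective theories

### A. Criterion in phase space

Consider effective models that retain the brackets $\{b,p_b\}=\gamma$ and $\{c,p_c\}=2\gamma$, where $\gamma$ is the Immirzi parameter, and the form of the constraint:

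$$\tilde H=-\frac{L_0}2\Big(\Omega_b^2+2\Omega_b\Omega_c-\frac{p_b^2}{L_0^2}\Big),\qquad \Omega_b=\frac{p_bf(b)}{\gamma L_0},\quad\Omega_c=\frac{p_c\,g(c)}{\gamma L_0}. \tag{34}$$

The functions $f$ and $g$ are arbitrary, and general relativity has $f=b$, $g=c$. Evolution is given by $\partial_\eta=|p_c|^{-1}\{\,\cdot\,,\tilde H\}$, and $\Omega_c>0$ is conserved.

Let $X=\Omega_b+2\Omega_c$, $C=df/db$, and $D=dg/dc$. The constraint gives $p_b^2/L_0^2=X\Omega_b$, so $y=6\Omega_c/X$, which equals $3$ at the horizon $\Omega_b=0$. With $dT=\Omega_b\,d\eta/|p_c|$, Hamilton's equations are

$$\frac{d\ln X}{dT}=C,\qquad \frac{d\ln|p_c|}{dT}=2D .$$

In terms of $\mathfrak m=6\Omega_c|p_c|/X^2$, they imply

$$A=\frac P{\mathfrak m^2},\qquad y'=-\frac{CP}{\mathfrak m},\qquad\frac{d\ln\mathfrak m}{dT}=2(D-C). \tag{35}$$

Comparing with Eq. (7), *an admissible exterior is isospectral if and only if $C=D=\pm1$ along the entire exterior trajectory*. The sign only reflects the orientation. Any holonomy correction of this type that changes the exterior dynamics destroys isospectrality.

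The criterion involves only trajectories. It is therefore unaffected by the terms proportional to the constraint that appear in the classical off-shell relations of Ref. [13]. Equation (8) also shows how to remove those terms. That work constructs a derivative $\partial_\chi$ with $\partial_\chi X=1$, and an exactly conserved quantity $\mathbf\Pi^2$ equal to $X^2/|p_c|$ on shell. Choose the off-shell representatives

$$y=\frac{6\Omega_c}X,\qquad m=\frac{6\Omega_c}{\mathbf\Pi^2},\qquad A=\frac P{m^2},\qquad \partial_\eta=\mathbf\Pi^2\Big(1-\frac{2\Omega_c}X\Big)\partial_\chi .$$

They agree with the original ones on shell and satisfy Eq. (7) identically. Hence the superpotential relations hold with no remainder.

### B. The AOS model

The AOS exterior has $f=\sinh(\delta_bb)/\delta_b$ and $g=\sin(\delta_cc)/\delta_c$, with $\delta_b$ and $\delta_c$ constant on each trajectory [9,11]. Let $\Omega_c=M$, and define

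$$\sigma=\frac{\Omega_b}X=1-\frac y3,\qquad \tau=\gamma^2\delta_b^2,\qquad \zeta=\frac{\gamma L_0\delta_c}{8M}.$$

With the horizon at $T=0$, the solution has

$$C=\sqrt{1+\tau\sigma},\qquad |p_c|=4M^2(e^{2T}+\zeta^2e^{-2T}),\qquad D=\frac{1-\zeta^2e^{-4T}}{1+\zeta^2e^{-4T}}. \tag{36}$$

We assume $0<\tau\le2$ and $\zeta<1$. This covers all macroscopic BHs, since $\tau\propto M^{-2/3}$ and $\zeta\propto M^{-4/3}$.

This background is an analytic barrier. At the horizon, $\Omega_b$ has a simple zero in $T$, so $z$ is a holomorphic local coordinate and $A$ has a simple zero in it. At infinity, $X$ is $e^{b_0T}$ times a polynomial in $e^{-b_0T}$, with $b_0=\sqrt{1+\tau}<2$. Hence $\eta\propto e^{(2-b_0)T}$ and $A\propto\eta^{-2}$ asymptotically, uniformly in a complex half-strip of $T$. Cauchy estimates give the required bounds on derivatives. Finally,

$$\frac{d\ln A}{dT}=C\Big(1+\frac1\sigma\Big)-4D \tag{37}$$

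has a strictly negative derivative, and decreases from $+\infty$ to $2b_0-4<0$. There is thus a single nondegenerate maximum.

At this maximum, $1+1/\sigma=4D/C<4$, so $0<y_0<2$. The coefficient in Eq. (33) does not vanish, and every fixed overtone is split at large $\ell$, with a lower real frequency in the polar sector. For large mass, Eq. (37) gives $2-y_0\simeq2\tau/9$. At leading order in $1/\ell$ and in the quantum correction,

$$\frac{\omega^{\rm po}_{\ell n}-\omega^{\rm ax}_{\ell n}}{{\rm Re}\,\omega_{\ell n}}\simeq-\frac{4\gamma^2\delta_b^2}{9\,\ell^4}. \tag{38}$$

This derives the $M^{-2/3}$ scaling found numerically in Ref. [11].

For the greybody factors, we can treat every $\ell\ge2$. Let $\rho=A/|y'|=1/(C\mathfrak m)$. The product $\rho h$ vanishes at the horizon and is proportional to $1/|p_c|$ at infinity. Integration by parts therefore gives

$$\int Ah_y\,d\eta=\int_0^1h\,\frac{d\rho}{d\sigma}\,d\sigma .$$

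We have $d\sigma/dT=C(1-\sigma)$ and $C-D\ge C-1\ge\tau\sigma/(2C)$. Hence

$$\frac{d\ln\rho}{d\sigma}=\frac{2(C-D)}{C(1-\sigma)}-\frac\tau{2C^2}\ge\frac{\tau(3\sigma-1)}{2C^2(1-\sigma)} .$$

Using $h=9\sigma(1-\sigma)^2/\Lambda$ in the sum rule (14), we obtain

$$\int_0^\infty\ln\frac{\Gamma_{\rm po}}{\Gamma_{\rm ax}}\,d\omega\ge\frac{9\pi\tau}2\int_0^1\frac{\sigma(1-\sigma)(3\sigma-1)}{C^3\,\mathfrak m\Lambda}\,d\sigma .$$

The polynomial in the numerator integrates to $-5/324$ on $(0,1/3)$ and to $32/324$ on $(1/3,1)$. The factor $1/(\mathfrak m\Lambda)$ increases with $\sigma$, and $1\le C^2\le1+\tau$. Consequently,

$$\int_0^\infty\ln\frac{\Gamma_{\rm po}}{\Gamma_{\rm ax}}\,d\omega\ge\frac{\pi\tau}{72\,(\mathfrak m\Lambda)|_{\sigma=1/3}}\left[\frac{32}{(1+\tau)^{3/2}}-5\right]>0 . \tag{39}$$

*The axial and polar greybody factors of the hybrid AOS model differ in every multipole.*

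### C. Dressed metric approach

In the dressed metric approach, the main result fixes the spacetime itself. If the sectors are isospectral, Eq. (7) holds, and Eq. (4) becomes a linear second-order equation for $1/\varrho$. Its independent solutions are $1/r$ and $r^{-1}\int r^2d\eta$, with $r=m/y$. The second is unbounded at the horizon. If the horizon has nonzero area, $\varrho$ must therefore be a constant multiple of $r$, and the metric is a constant multiple of the Schwarzschild metric, which is again Schwarzschild.

Thus *the only admissible dressed metric with a horizon of nonzero area and isospectral perturbations is the Schwarzschild metric*.

## VI. Conclusions and outlook

We have replaced the expectation that effective corrections generically break isospectrality with a necessary and sufficient condition. For potentials of the form (2), the Darboux relation, equality of greybody factors, and equality of three KdV integrals are equivalent when imposed on infinitely many multipoles. Each holds only for the Schwarzschild potentials. For analytic barriers, equality of the quasinormal frequencies is equivalent to them as well. In this setting, the failure of the Darboux conditions studied in Ref. [13] therefore implies an actual spectral splitting.

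This also bears on the question raised in Ref. [12]. The splitting found in Refs. [10,11] is not a peculiarity of the AOS geometry, and no other choice of admissible background can remove it while modifying the potentials. An effective theory with corrected and isospectral perturbations must change the functional form of Eq. (2).

Two problems remain. First, we have not classified isospectral pairs with other functional forms, which do exist, as the Schwarzschild-de Sitter case shows. The equivalence of Sec. IV applies to many such prescriptions and reduces the question to quadratures. Second, our spectral statements use infinitely many multipoles. One multipole is insufficient, and two suffice for the Darboux relation under the hypotheses of Sec. III C. Whether equality of the spectra for finitely many multipoles already forces the Schwarzschild potentials remains open.
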